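\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\gl}{\mathfrak{g}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\CC}{\mathfrak{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lk}{Lk}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem*{theorem*}{Theorem}

\title[Entropy of pseudo-hyperbolic manifolds]{On the entropy of convex cocompact pseudo-hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $\HH^{p,q}$-convex cocompact representations of the fundamental group of a closed aspherical $p$-manifold fill entire components of the space of representations, and their entropy is at most $p-1$. We prove that in no dimension $p\geq2$ does it have a positive lower bound: for a suitable manifold and a suitable $q$, it tends to $0$ along a sequence of Zariski dense representations. The manifolds are iterated branched covers of tori.
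\end{abstract}

\maketitle
\tableofcontents

\section{Statement of the results}

Let $\R^{p,q+1}$ be a real vector space with a symmetric bilinear form $\ip{\cdot}{\cdot}$ of signature $(p,q+1)$, where $p\geq 2$. The negative lines form the pseudo-hyperbolic space $\HH^{p,q}$. Following Danciger, Gu\'eritaud and Kassel \cite{dgk1}, a discrete representation $\rho:\Gamma\to\OO(p,q+1)$ with finite kernel is \emph{$\HH^{p,q}$-convex cocompact} if $\Gamma$ acts properly and cocompactly on a closed properly convex subset of $\HH^{p,q}$ which has non-empty interior and no segment in its boundary at infinity. This forces $\Gamma$ to be Gromov hyperbolic.

We are interested in the case where $\Gamma=\pi_1(M)$ for a closed aspherical manifold $M$ of dimension $p$. The set
$$
\CC_q(M)\subset\Hom(\Gamma,\OO(p,q+1))
$$
of convex cocompact representations is then a union of connected components, by Mess and Barbot \cite{barbot} for $q=1$ and by Beyrer and Kassel \cite{bk} in general. It is thus an analogue of Teichm\"uller space in higher dimension and higher rank. It is known to be non-empty for hyperbolic manifolds, for Gromov--Thurston manifolds \cite{mst}, and for some manifolds of dimension at most $8$ which come from Coxeter groups \cite{lm}.

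\begin{definition}
The \emph{entropy} of $\rho\in\CC_q(M)$ is
$$
\delta(\rho)=\limsup_{R\to+\infty}\frac1R\log\#\{\gamma\in\Gamma\mid\log\|\rho(\gamma)\|\leq R\}.
$$
\end{definition}

This is the pseudo-Riemannian critical exponent of Glorieux and Monclair \cite{gm}, who identified it with a Hausdorff dimension of the limit set and proved that $\delta(\rho)\leq p-1$. Equality holds only if $\rho$ preserves a totally geodesic copy of $\HH^p$, by Collier, Tholozan and Toulisse \cite{ctt} for $p=2$ and by Mazzoli and Viaggi \cite{mv} for all $p$.

The opposite problem is whether, in a given dimension $p$, the entropy stays away from $0$. It was raised by Crampon \cite{crampon} in the parallel setting of closed strictly convex projective manifolds. There Nie \cite{nie} found degenerations with entropy tending to $0$ in dimensions $2$, $3$ and $4$; see also Zhang \cite{zhang} for surfaces. In the pseudo-hyperbolic setting, Tamburelli \cite{tamburelli} found such degenerations for $p=2$. To our knowledge none was known for any $p\geq5$, and the usual constructions cannot give one. Bending a hyperbolic manifold along disjoint totally geodesic hypersurfaces leaves them undeformed, so that $\delta\geq p-2$. Likewise $\delta\geq p-3$ for the representations of \cite{mst}, because of the branch locus. There is also a general obstruction, which follows quickly from work of Pozzetti, Sambarino and Wienhard \cite{psw}.

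\begin{proposition}\label{lower}
Every $\rho\in\CC_q(M)$ satisfies $\delta(\rho)\geq p-1-q$.
\end{proposition}

Our main result is that, when $q$ is allowed to be large, the entropy can collapse in every dimension.

\begin{theorem}\label{thm}
For every $p\geq2$ there are a closed orientable aspherical $p$-manifold $M$, an integer $q$, and representations $\rho_1,\rho_2,\dots$ in one connected component of $\CC_q(M)$, such that
$$
\delta(\rho_k)\to0\quad\mbox{as }k\to+\infty
$$
and the Zariski closure of each $\rho_k(\pi_1(M))$ contains $\mathrm{SO}_0(p,q+1)$.
\end{theorem}

The representations are built from the following combinatorial data. By a \emph{cubical $n$-manifold} we mean a finite connected cube complex whose vertex links are flag PL spheres of dimension $n-1$. Its universal cover is CAT(0).

\begin{definition}\label{normal}
Let $N=Y/\Gamma$ be a cubical $n$-manifold with universal cover $Y$. A \emph{normal system} on $N$ consists of a space $V$ of signature $(n,m)$ for some $m\geq0$, a representation $\rho:\Gamma\to\OO(V)$, and a $\rho$-equivariant assignment of a vector $e_{xy}\in V$ to each oriented edge $xy$ of $Y$, such that
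\begin{enumerate}
\item $\ip{e_{xy}}{e_{xy}}=1$ and $e_{yx}=-e_{xy}$;
\item opposite sides of a square, oriented in the same way, carry the same vector;
\item distinct edges $xy$, $xz$ satisfy $\ip{e_{xy}}{e_{xz}}\leq0$, with equality if they span a square.
\end{enumerate}
\end{definition}

The restrictive requirement is that the positive index of $V$ be exactly $n$.

\begin{proposition}\label{bend}
Suppose that a cubical $p$-manifold has hyperbolic fundamental group and carries a normal system. Then it has a finite cover $M=Y/\Gamma$ for which there are $q\geq1$, $c>0$ and a continuous family $(\rho_t)_{t>0}$ in $\CC_q(M)$, together with $\rho_t$-equivariant maps $\psi_t:Y\to\{v\mid\ip vv=-1\}$ satisfying
\begin{equation}\label{stretch}
-\ip{\psi_t(z)}{\psi_t(z')}\geq\cosh\big(ct\,d_Y(z,z')\big)\quad\mbox{for all }z,z'\in Y.
\end{equation}
In particular $\delta(\rho_t)=O(1/t)$.
\end{proposition}

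For example, the cubulation dual to a tiling of $\HH^p$ by compact right-angled polytopes has a normal system, given by the unit normals of the walls. This covers $p\leq4$. But for $p\geq5$ no hyperbolic right-angled Coxeter group is virtually the group of a closed aspherical $p$-manifold \cite{js}. The heart of the paper is therefore the following statement.

\begin{lemma}\label{main}
For every $n\geq1$ there is a cubical $n$-manifold which has hyperbolic fundamental group and carries a normal system.
\end{lemma}

These manifolds are obtained from the circle by repeatedly taking a finite cover, multiplying by a circle and taking a branched cover. No arithmetic lattice is involved.

By Seppi, Smith and Toulisse \cite{sst}, each $\rho\in\CC_q(M)$ preserves a unique complete spacelike $p$-submanifold of $\HH^{p,q}$ with zero mean curvature. Its quotient $\Sigma_\rho$ is a closed Riemannian manifold.

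\begin{corollary}\label{maximal}
The sequence in Theorem \ref{thm} can be chosen so that the volume entropy of $\Sigma_{\rho_k}$ tends to $0$, while its systole and its volume tend to $+\infty$.
\end{corollary}

We do not determine the least $q$ for which Theorem \ref{thm} holds. It is at least $p-1$ by Proposition \ref{lower}. Nor does our construction produce closed convex projective manifolds.

Section \ref{sec_pre} collects the facts we quote and proves Proposition \ref{lower}. Proposition \ref{bend} is proved in Section \ref{sec_bend}. In Section \ref{sec_thm} we take Lemma \ref{main} for granted and deduce Theorem \ref{thm} and Corollary \ref{maximal}. Section \ref{sec_main} is devoted to Lemma \ref{main}.

\section{Preliminaries}\label{sec_pre}

We begin with cube complexes, referring to \cite{bh,hw}. Let $N=Y/\Gamma$ be a cubical $n$-manifold. A hyperplane $J$ of $Y$ is convex, bounds two half-spaces, and has a neighbourhood isometric to $J\times(-\frac12,\frac12)$. A geodesic line \emph{crosses} $J$ if it meets both open half-spaces. Two lines are \emph{parallel} if their Hausdorff distance is finite, in which case they bound a flat strip. We shall use three elementary facts.
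\begin{itemize}
\item[(C1)] A line which meets $J$ either crosses $J$ or lies in $J$. This follows from the product neighbourhood.
\item[(C2)] If a line crosses $J$, so do all lines parallel to it. Indeed, the distance to $J$ is convex along the line, hence unbounded at both ends.
\item[(C3)] A segment of length $D$ crosses at least $D-3n$ hyperplanes. To see this, move its endpoints to nearest vertices.
\end{itemize}
By the flat plane theorem \cite[III.H.1.5]{bh}, $\Gamma$ is hyperbolic if and only if $Y$ contains no isometrically embedded Euclidean plane. In that case the widths of flat strips in $Y$ are bounded.

\begin{lemma}\label{separate}
Assume that $\Gamma$ is hyperbolic and let $D\geq0$. There is a subgroup $\Gamma_0\subset\Gamma$ of finite index such that distinct hyperplanes in the same $\Gamma_0$-orbit are at distance greater than $D$.
\end{lemma}

\begin{proof}
The stabilizer $\Gamma_J$ of a hyperplane $J$ acts cocompactly on $J$. Hence it is quasiconvex, and so it is separable by Agol \cite{agol} and Haglund--Wise \cite{hw}. The elements $\gamma\notin\Gamma_J$ with $d(J,\gamma J)\leq D$ form finitely many double cosets of $\Gamma_J$. So there is a normal subgroup $\Gamma_0$ of finite index such that $\Gamma_0\Gamma_J$ contains none of them. Intersect these subgroups over the finitely many orbits of hyperplanes.
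\end{proof}

In a normal system, $e_{xy}$ depends only on the half-space $\hh$ which the edge $xy$ enters. We also denote it by $e_\hh$. The vectors of two crossing hyperplanes are orthogonal.

We turn to pseudo-hyperbolic geometry. By \cite{dgk1,dgk2}, a representation of a hyperbolic group in $\OO(p,q+1)$ is convex cocompact if and only if it is projective Anosov and its limit set $\Lambda$ is \emph{negative}. The latter means that $\Lambda$ lifts to a set of isotropic vectors with pairwise negative products. For $\rho\in\CC_q(M)$, the set $\Lambda$ is a sphere of dimension $p-1$, on which every subgroup of finite index acts minimally. Each $\rho(\gamma)$ with $\gamma\neq1$ is proximal, with attracting and repelling points in $\Lambda$.

Every limit of $\rho(\gamma)/\|\rho(\gamma)\|$ as $\gamma\to\infty$ has the form $v\mapsto\ip v\eta\xi$ with $[\xi],[\eta]\in\Lambda$. So if $o$ is orthogonal to no point of $\Lambda$, then
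\begin{equation}\label{norm}
\log\|\rho(\gamma)\|=\log|\ip o{\rho(\gamma)o}|+O(1)\quad\mbox{as }\gamma\to\infty.
\end{equation}
This is why $\delta(\rho)$ agrees with the exponent of \cite{gm,mv}, which is defined using the pseudo-distance $d_{\HH}(x,y)=\operatorname{arccosh}|\ip xy|$.

A \emph{spacelike $p$-graph} is a closed subset of $\HH^{p,q}$, homeomorphic to $\R^p$, which meets the projectivization of every maximal negative subspace exactly once, and in which any two points are joined by a spacelike geodesic. We need the following two theorems.

\begin{theorem*}[{Beyrer, Kassel \cite[Corollary 1.11]{bk}}]
Let $q\geq1$. A Gromov hyperbolic discrete subgroup of $\mathrm{PO}(p,q+1)$ which acts properly discontinuously and cocompactly on a spacelike $p$-graph is $\HH^{p,q}$-convex cocompact.
\end{theorem*}

\begin{theorem*}[{Pozzetti, Sambarino, Wienhard \cite[Theorem B]{psw}}]
Let $\rho$ be projective Anosov, and let $\sigma_1\geq\sigma_2\geq\cdots$ be the singular values of $\rho(\gamma)$. If $s\in[j-2,j-1]$ is smaller than the Hausdorff dimension of the limit set, then
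$$
\sum_{\gamma\in\Gamma}\frac{\sigma_2}{\sigma_1}\cdots\frac{\sigma_{j-1}}{\sigma_1}\Big(\frac{\sigma_j}{\sigma_1}\Big)^{s-(j-2)}=+\infty.
$$
\end{theorem*}

\begin{proof}[Proof of Proposition \ref{lower}]
We may assume $q\leq p-2$. The sphere $\Lambda$ has Hausdorff dimension at least $p-1$, so the series diverges for $j=p$ and $p-2<s<p-1$. An element of $\OO(p,q+1)$ has at most $q+1$ singular values greater than $1$. Hence the general term is at most $\sigma_1^{q-s}$, which gives $\delta(\rho)\geq s-q$. Let $s$ tend to $p-1$.
\end{proof}

Finally we fix a notation. Given a finite set $L$, let $\R^{0,L}$ have an orthogonal basis $(\tau_\lambda)_{\lambda\in L}$ with $\ip{\tau_\lambda}{\tau_\lambda}=-1$. In an orthogonal sum $U\oplus\R^{0,L}$, a vector $u\in U$ with $\ip uu=1$ and a label $\lambda\in L$ define the \emph{boosts}
$$
\beta_s(u,\lambda):\quad \tau_\lambda\mapsto\cosh(s)\tau_\lambda+\sinh(s)u,\qquad u\mapsto\cosh(s)u+\sinh(s)\tau_\lambda,
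$$
which fix every vector orthogonal to $u$ and $\tau_\lambda$. We have $\beta_s(-u,\lambda)=\beta_s(u,\lambda)^{-1}$. The boosts $\beta_s(u,\lambda)$ and $\beta_{s'}(u',\lambda')$ commute if $u\perp u'$ and $\lambda\neq\lambda'$.

\section{Deformation of normal systems}\label{sec_bend}

In this section we prove Proposition \ref{bend}. We bend, in the sense of Johnson and Millson \cite{jm}, along all hyperplanes at once, giving crossing hyperplanes independent timelike directions. The entropy is then bounded by comparison with a fixed complex all of whose edges become long, as in \cite{nie}.

Let $(V,\rho,e)$ be the normal system. By Lemma \ref{separate}, there is an orientable finite cover $M=Y/\Gamma$ such that crossing hyperplanes of $Y$ lie in different $\Gamma$-orbits. Let $L$ be the set of orbits, and $\lambda_{xy}\in L$ the orbit of the hyperplane dual to $xy$. Put $W=V\oplus\R^{0,L}$, which has signature $(p,q+1)$ with $q\geq1$. Extend $\rho$ to $W$ by the identity on $\R^{0,L}$.

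Fix $t>0$ and a vertex $o$ of $Y$. Define $g_x\in\OO(W)$ for all vertices $x$ by
$$
g_o=1,\qquad g_y=g_x\,\beta_t(e_{xy},\lambda_{xy}).
$$
This is consistent, because $Y$ is simply connected and the two boosts attached to a square commute. Put $\rho_t(\gamma)=g_{\gamma o}\,\rho(\gamma)$. Then
\begin{equation}\label{equivariance}
g_{\gamma x}=\rho_t(\gamma)\,g_x\,\rho(\gamma)^{-1},
\end{equation}
since the two sides agree at $o$ and obey the same recursion. It follows that $\rho_t$ is a representation.

Consider a cube with a vertex $x$. Let $e_i$ and $\lambda_i$ be the vectors and labels of its edges at $x$, and let $a_i\in[0,1]$ be the corresponding coordinates of a point $z$. Set
$$
g_z=g_x\prod_i\beta_{ta_i}(e_i,\lambda_i),\qquad \psi(z)=\psi_t(z)=c\,g_z\sum_{\lambda\in L}\tau_\lambda,\qquad c=|L|^{-1/2}.
$$
These do not depend on the choice of $x$, and they are continuous on $Y$. The map $\psi$ is $\rho_t$-equivariant, and $\ip\psi\psi=-1$. Let $\varphi:Y\to V$ be affine on cubes with $\varphi(y)-\varphi(x)=e_{xy}$ for all edges. On each cube we have
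\begin{equation}\label{derivative}
d\psi=ct\,g_z\,d\varphi.
\end{equation}
As the $e_i$ are orthonormal, $\psi$ induces on each cube its Euclidean metric scaled by $ct$. We must now see how the cubes fit together.

\begin{lemma}\label{local}
Every $z_0\in Y$ has a neighbourhood in which
$$
\ip{\psi(z)-\psi(z')}{\psi(z)-\psi(z')}\geq\tfrac14c^2t^2\,d_Y(z,z')^2.
$$
\end{lemma}

\begin{proof}
The cubes containing $z_0$ have a common vertex $x$. Points $z,z'$ of these cubes have coordinates $(a_i)$, $(a_i')$ indexed by all the edges at $x$. Write
$$
\varphi(z)-\varphi(z')=A-A',\qquad A=\sum_{a_i>a_i'}(a_i-a_i')e_i,\quad A'=\sum_{a_i'>a_i}(a_i'-a_i)e_i.
$$
Each of the two sums involves the edges of a single cube, and no edge occurs in both. So $\ip A{A'}\leq0$ by condition (3) of Definition \ref{normal}. Passing through the point with coordinates $\min(a_i,a_i')$ shows that $d_Y(z,z')\leq\ip AA^{1/2}+\ip{A'}{A'}^{1/2}$. Therefore
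$$
\ip{A-A'}{A-A'}\geq\ip AA+\ip{A'}{A'}\geq\tfrac12d_Y(z,z')^2.
$$
Integrating \eqref{derivative} along $[z',z]$ gives $\psi(z)-\psi(z')=ct\,g_{z_0}\big(A-A'+o(d_Y(z,z'))\big)$ as $z,z'\to z_0$. The lemma follows.
\end{proof}

The passage from local to global is the usual argument for complete spacelike submanifolds (see for instance \cite{ctt,mv}). We give it in full because $\psi$ is only piecewise smooth.

\begin{proof}[Proof of Proposition \ref{bend}]
Let $E\subset W$ be a positive definite subspace of dimension $p$, and $P$ the orthogonal projection to $E$. Since $E^\perp$ is negative definite, $\ip{Pv}{Pv}\geq\ip vv$ for all $v$. By Lemma \ref{local}, $P\psi:Y\to E$ is locally a bi-Lipschitz embedding. As $Y$ is a $p$-manifold, $P\psi$ is a local homeomorphism, by invariance of domain.

Give $E$ the complete hyperbolic metric $|da|^2-(d\sqrt{1+|a|^2})^2$. Write $\psi=(a,b)\in E\oplus E^\perp$. In Euclidean norms $|b|^2=1+|a|^2$, so
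$$
\ip{d\psi}{d\psi}=|da|^2-|db|^2\leq|da|^2-\big(d\sqrt{1+|a|^2}\big)^2.
$$
Thus $P\psi$ multiplies the length of every path by at least $ct$. Since $Y$ is complete, $P\psi$ is a covering \cite[I.3.28]{bh}. It is therefore a homeomorphism, and it multiplies distances by at least $ct$.

Let $z\neq z'$, and write $\psi(z')=\alpha\psi(z)+v$ with $v\perp\psi(z)$, so that $\alpha=-\ip{\psi(z)}{\psi(z')}$. Whenever $E\subset\psi(z)^\perp$ we have $P\psi(z)=0$, and the previous paragraph gives
$$
|Pv|\geq\sinh\big(ct\,d_Y(z,z')\big).
$$
If we had $\ip vv\leq0$, a suitable choice of $E\subset\psi(z)^\perp$ would make $|Pv|$ arbitrarily small. So $v$ is positive and we may take $E$ to contain it. This yields $\alpha^2=1+\ip vv\geq\cosh^2(ct\,d_Y(z,z'))$. Now $\alpha$ is continuous on $Y\times Y$, never vanishes, and equals $1$ on the diagonal. Hence $\alpha>0$, which is \eqref{stretch}.

It follows that $\psi$ embeds $Y$ in $\HH^{p,q}$ as a spacelike $p$-graph, on which $\Gamma$ acts properly and cocompactly. Moreover \eqref{stretch} implies
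\begin{equation}\label{growth}
\log\|\rho_t(\gamma)\|\geq ct\,d_Y(o,\gamma o)-O(1),
\end{equation}
so $\rho_t$ is discrete and faithful, also as a representation in $\mathrm{PO}(p,q+1)$. By the theorem of Beyrer and Kassel, $\rho_t\in\CC_q(M)$. Finally, \eqref{growth} gives $\delta(\rho_t)\leq h_Y/(ct)$, where $h_Y<\infty$ is the exponential growth rate of $\Gamma o$ in $Y$.
\end{proof}

\section{Zariski closure and maximal submanifolds}\label{sec_thm}

We keep the notation of Section \ref{sec_bend}. The representation $\rho_t$ may be reducible, but only because of a compact summand.

\begin{lemma}\label{dense}
Let $W_t\subset W$ be the span of the limit set $\Lambda$ of $\rho_t$. Then $W_t^\perp$ is negative definite, and the Zariski closure of $\rho_t(\Gamma)|_{W_t}$ has Lie algebra $\mathfrak{so}(W_t)$.
\end{lemma}

\begin{proof}
Split $W=E\oplus E^\perp$ as before, and normalize the negative lift of $\Lambda$ to lie in the product of the two unit spheres. By negativity it projects injectively to the unit sphere of $E$. Being a $(p-1)$-sphere, it is the graph of a map $u:\mathbb S^{p-1}\to\mathbb S^q$. Suppose that $(a,b)\in W_t^\perp$ with $|a|=1\geq|b|$. Orthogonality to $(\pm a,u(\pm a))$ forces $u(\pm a)=\pm b$. These two points of the lift are then orthogonal to each other, a contradiction. So $W_t^\perp$ is negative definite, and $W_t$ is non-degenerate of positive index $p$.

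Let $\gl$ be the Lie algebra in question. It acts irreducibly on $W_t$. Indeed, a non-zero $\gl$-invariant subspace $U$ is preserved by a subgroup $\Gamma'$ of finite index. It is not orthogonal to all of $\Lambda$, so it is not orthogonal to the repelling point of some element of $\Gamma'$. Iterating this element, we see that $U$ contains a point of $\Lambda$. By minimality $U=W_t$.

Next we find a boost in the Zariski closure. Choose a $p$-cube with a vertex $x$, and half-spaces $\hh_1,\dots,\hh_{p-1}$ entered by $p-1$ of its edges at $x$. Their hyperplanes intersect in a line. The group of elements preserving each $\hh_i$ acts cocompactly on this line, so it contains some $\gamma\neq1$. For each $i$, the vertices $x$ and $\gamma x$ are joined by an edge path all of whose hyperplanes cross $\partial\hh_i$. The boosts along this path fix $e_{\hh_i}$. By \eqref{equivariance},
$$
\rho_t(\gamma)g_xe_{\hh_i}=g_{\gamma x}e_{\hh_i}=g_xe_{\hh_i}.
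$$
Thus $\rho_t(\gamma)$ fixes $p-1$ orthonormal vectors and lies in a copy of $\OO(1,q+1)$. Apart from those of its attracting and repelling vectors $\xi^\pm\in W_t$, all its eigenvalues have modulus $1$. A real algebraic group contains the one-parameter group through the hyperbolic Jordan component of each of its elements. So $\gl$ contains the element $A$ with $A\xi^\pm=\pm\xi^\pm$ which vanishes on $U_0=W_t\cap\{\xi^+,\xi^-\}^\perp$.

Decompose $\gl=\gl_-\oplus\gl_0\oplus\gl_+$ under $\operatorname{ad}A$. Identifying $\mathfrak{so}(W_t)$ with $\bigwedge^2W_t$, we have $\gl_\pm=\xi^\pm\wedge U_\pm$ for subspaces $U_\pm\subset U_0$. The line $\R\xi^+$ is preserved by $\gl_0\oplus\gl_+$. By irreducibility, $W_t$ is therefore generated from $\xi^+$ by $\gl_-$ alone. Looking at the kernel of $A$, we get $U_0=\gl_-\xi^+=U_-$. In the same way $U_0=U_+$. The subspaces $\xi^\pm\wedge U_0$ generate $\mathfrak{so}(W_t)$.
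\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Apply Proposition \ref{bend} to the manifold given by Lemma \ref{main} for $n=p$. Choose $t_k\to+\infty$ such that the spaces $W_{t_k}$ have the same dimension. Identify them with one space $\R^{p,q+1}$, for a new value of $q$, and let $\rho_k$ be the restriction of $\rho_{t_k}$. The discarded summand has bounded image. So $\rho_k$ is projective Anosov, with the same limit set and the same entropy as $\rho_{t_k}$. Hence $\rho_k\in\CC_q(M)$ and $\delta(\rho_k)\to0$. Lemma \ref{dense} gives the Zariski closure. The real algebraic set $\Hom(\Gamma,\OO(p,q+1))$ has finitely many components, so a subsequence lies in one of them.
\end{proof}

\begin{proof}[Proof of Corollary \ref{maximal}]
Mazzoli and Viaggi \cite[Theorem 1]{mv} show that the intrinsic distance $d$ of a complete maximal spacelike $p$-submanifold satisfies $d_\HH\leq\sqrt p\,d$. By \eqref{norm}, the volume entropy $h_k$ of $\Sigma_{\rho_k}$ is at most $\sqrt p\,\delta(\rho_k)$, which tends to $0$. Apply \eqref{norm} and \eqref{growth} to the powers of an element $\gamma\neq1$. We find that a loop of $\Sigma_{\rho_k}$ representing $\gamma$ has length at least $ct_k\operatorname{sys}(M)/\sqrt p$, where $\operatorname{sys}(M)>0$ is the systole of the cubical metric. Lastly, by Gromov's inequality, $h_k^p\operatorname{vol}(\Sigma_{\rho_k})$ is at least a dimensional constant times the simplicial volume of $M$. The latter is positive by a theorem of Mineyev, since $\Gamma$ is hyperbolic (see \cite[Section 1]{mv} for both results). So the volume tends to $+\infty$.
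\end{proof}

\section{Proof of Lemma \ref{main}}\label{sec_main}

We argue by induction on $n$. For $n=1$ take the circle, with $V=\R$, the trivial representation, and $e_{xy}=y-x$. From now on $N=Y/\Gamma$ is a cubical $n$-manifold with $\Gamma$ hyperbolic, and $(V,\rho,e)$ is a normal system on it. We shall construct $M$, of dimension $n+1$, as a branched cover of the product of a circle and a finite cover of $N$.

Destroying flats by branching goes back to Gromov \cite{gromov}, and was developed by Mosher and Sageev \cite{ms} and by Brady \cite{brady}. A single branched cover of a high-dimensional torus along a locally convex locus never suffices, by arguments of Bestvina and of Kropholler and Gardam \cite{kg}. Our covers are iterated and are not required to be regular.

The idea is easiest to see when $N$ is a surface. The flats of $N\times\mathbb S^1$ are the products of a geodesic with the circle. Branching along a horizontal curve $H$ destroys those whose geodesic crosses $H$. However, a vertical strip over $H$ itself can now turn back at the branch curve into another sheet, and by turning back repeatedly it may form a new flat. We shall therefore use different curves on different sheets, in such a way that every strip is stopped sooner or later. This is possible because a geodesic crosses many more hyperplanes than it runs along.

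\subsection*{Labels and patterns}
Let $w>0$ bound the distance between parallel lines of $Y$. Let $h$ bound the number of hyperplanes meeting a closed ball of radius $w$. Apply Lemma \ref{separate} with $D=w+2h+1+3n$, and let $L$ be the set of $\Gamma_0$-orbits of hyperplanes, which we call \emph{labels}. Let $H_\lambda\subset Y$ be the union of the hyperplanes with label $\lambda$. In view of (C3), we have:
\begin{itemize}
\item[(L1)] distinct hyperplanes with the same label are at distance greater than $w$;
\item[(L2)] every line crosses hyperplanes with at least $2h+1$ different labels.
\end{itemize}
For $y\notin H_\lambda$, let $s_\lambda(y)\in\Z/2$ be the parity of the number of hyperplanes of $H_\lambda$ which separate $y$ from a base vertex $o$. For $\gamma\in\Gamma_0$ we have $s_\lambda(\gamma y)=s_\lambda(y)+s_\lambda(\gamma o)$. We replace $\Gamma$ by the finite index subgroup of $\Gamma_0$ which preserves all the functions $s_\lambda$, and we keep the same labels.

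A \emph{network} is a finite connected cover $\G$ of the wedge of two oriented circles, together with a label $\lambda(v)\in L$ for each vertex $v$. Index the two circles by $\Z/2$. Each vertex then has two incoming half-edges $\mathrm{in}_0,\mathrm{in}_1$ and two outgoing ones $\mathrm{out}_0,\mathrm{out}_1$.

A \emph{pattern} is a map $\sigma:L\to\Z/2\cup\{\mathrm{free},\mathrm{blocked}\}$ with at most $h$ free labels and at least $2h+1$ blocked labels. A non-backtracking edge path in $\G$, which need not follow the orientations, is \emph{$\sigma$-admissible} if at each of its interior vertices $v$ one of the following holds:
\begin{itemize}
\item $\lambda(v)$ is free;
\item $\sigma(\lambda(v))=s\in\Z/2$, and for some $a$ the two half-edges used at $v$ are $\mathrm{in}_a$ and $\mathrm{out}_{a+s}$, in either order.
\end{itemize}

\begin{lemma}\label{network}
There is a network in which no bi-infinite path is admissible for any pattern.
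\end{lemma}

\begin{proof}
Put $\mu=1-1/|L|$, and choose $k$ such that $4k^2\,4^{|L|}\mu^k\leq\frac14$. As free groups are residually finite, we can take $\G$ of girth greater than $k+1$. Label its vertices independently and uniformly at random. For each pattern $\sigma$ and each non-backtracking path with $k$ interior vertices, consider the event that the path is $\sigma$-admissible. It depends only on the labels of these $k$ distinct vertices.

Fix $\sigma$, with $f$ free labels and $b$ blocked ones. A path arriving at a vertex has $3$, $0$ or $1$ admissible continuations, according as the label is free, blocked or neither. The expected number is
$$
1+\frac{2f-b}{|L|}\leq\mu.
$$
The same holds for extending a path backwards. So the events attached to $\sigma$ and to the paths having a given directed edge in a given position have total probability at most $\mu^k$. There are at most $4^{|L|}$ patterns. Hence the events involving a given vertex have total probability at most $4k\,4^{|L|}\mu^k$. Those which share a vertex with a given event $B$, including $B$ itself, thus have total probability at most $\frac14$. The Lov\'asz local lemma \cite[Lemma 5.1.1]{as}, applied with the weights $x_B=2\Pr(B)$, gives a labelling for which none of the events occurs.
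\end{proof}

\subsection*{The manifold}
Fix such a network. Take one \emph{slab} $Y\times[0,1]$ for each edge of $\G$, the second coordinate increasing along the edge. At a vertex $v$ with label $\lambda$, glue the four adjacent slabs as follows.
\begin{itemize}
\item If $y\notin H_\lambda$, identify $(y,1)$ in the slab $\mathrm{in}_a$ with $(y,0)$ in the slab $\mathrm{out}_{a+s_\lambda(y)}$.
\item If $y\in H_\lambda$, identify all four points over $y$.
\end{itemize}
The group $\Gamma$ acts freely and cocompactly on the result. Let $M$ be a component of the quotient, and $X$ its universal cover, with the path metric defined by the product metrics of the slabs. There are natural maps
$$
\pi:X\to Y,\qquad \nu:X\to\G,\qquad \eta:X\to\R,
$$
where the \emph{height} $\eta$ lifts the second coordinate modulo $1$. The map $\pi$ is $1$-Lipschitz, and is equivariant under a homomorphism $\pi_*:\pi_1(M)\to\Gamma$. Let $Z\subset X$ be the set of points $z$ such that $\nu(z)$ is a vertex $v$ and $\pi(z)\in H_{\lambda(v)}$.

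Away from $Z$, the map $(\pi,\eta):X\to Y\times\R$ is a local isometry. Along $Z$ the four slabs are arranged in the cyclic order $\mathrm{in}_0,\mathrm{out}_0,\mathrm{in}_1,\mathrm{out}_1$, because $s_\lambda$ changes across $H_\lambda$. So near a point of $Z$, the space $X$ is locally a product $J\times C$. Here $J$ is a hyperplane of $Y$, and $C$ is the Euclidean cone of angle $4\pi$, made of one half-plane from each slab. In this chart $(\pi,\eta)$ is the product of the identity and the double cover $C\to\R^2$.

Let $Y'$ be the cubical subdivision of $Y$, in which the hyperplanes are subcomplexes. The product cells of $Y'\times[0,1]$ make $X$ and $M$ cube complexes. (The edges have lengths $\frac12$ and $1$, which affects neither the links nor hyperbolicity.) Consider a vertex of $X$ lying over $v\in\G$ and over the centre of a $k$-cube $K$ of $Y$. Let $J_1,\dots,J_k$ be the hyperplanes crossing $K$. If none of them has label $\lambda(v)$, the link of the vertex is the join
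\begin{equation}\label{link}
\Lk(K)*S_0*S_1*\cdots*S_k,
\end{equation}
where the $0$-sphere $S_0$ is vertical and the $0$-sphere $S_j$ is normal to $J_j$. Otherwise exactly one $J_j$ has label $\lambda(v)$, and the $4$-cycle $S_0*S_j$ is replaced by an $8$-cycle. In both cases the link is a flag PL $n$-sphere. So $M$ is a cubical $(n+1)$-manifold, and $X$ is CAT(0).

\begin{lemma}\label{hyperbolic}
The group $\pi_1(M)$ is hyperbolic.
\end{lemma}

\begin{proof}
Suppose that $F\subset X$ is a flat plane. We shall extract from it a bi-infinite admissible path.

\emph{Step 1: $F\cap Z$ is a locally finite, possibly empty, union of parallel lines.}
Near a point $z\in F\cap Z$, let $u:F\to C$ be the second coordinate of the chart $J\times C$. It sends segments to geodesics of constant speed. The preimage of the apex is convex, and a segment through $z$ lies in it as soon as a non-trivial part of the segment does. So the germ of $F\cap Z$ at $z$ is a point, a line or the plane.

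Suppose it is a point. The composite $\bar u:F\to C\to\R^2$ is affine on every segment which avoids $z$. Hence it is locally affine, and thus affine, on a punctured disc around $z$. It vanishes only at $z$, so it maps a small circle around $z$ to a loop of winding number $\pm1$. But this loop lifts to a loop in the punctured cone, so its winding number is even. This is a contradiction.

The points where the germ is the plane now form an open and closed subset of $F$. If it were non-empty, we would have $F\subset Z$, and $\pi$ would map $F$ locally isometrically, hence isometrically, into $Y$. This is impossible, and Step 1 follows.

\emph{Step 2: on each component $S$ of $F\setminus Z$ the height is affine and non-constant.}
The set $S$ is convex and $Y\times\R$ is CAT(0). So $(\pi,\eta)$ is an isometric embedding on $S$, and hence on $\overline S$. In particular $\eta$ is affine there. Suppose it is constant. Then $\pi$ embeds $\overline S$ isometrically in $Y$, so $S$ is a strip of width at most $w$ between two lines of $Z$. The map $\nu$ sends $\overline S$ to a single vertex, say with label $\lambda$. The boundary lines of $\pi(\overline S)$ lie in $H_\lambda$, while its interior avoids $H_\lambda$. By (L1) the two lines lie in the same hyperplane. This contradicts the convexity of hyperplanes.

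Since $\eta$ is constant on each line of $F\cap Z$, we conclude that $F$ is foliated by parallel lines $\ell_r$, $r\in\R$, of constant height. The height is a piecewise affine function of $r$ with non-zero slopes. It can break only when $\ell_r\subset Z$, and there it is an integer. A line $\ell_r$ which meets $Z$ lies in $Z$. The images $\pi(\ell_r)$ are mutually parallel geodesic lines of $Y$.

\emph{Step 3: the pattern.}
Declare $\lambda$ blocked if $\pi(\ell_0)$ crosses a hyperplane with label $\lambda$. Declare it free if it is not blocked and $H_\lambda$ contains a line parallel to $\pi(\ell_0)$. For any other $\lambda$, all lines parallel to $\pi(\ell_0)$ avoid $H_\lambda$, by (C1) and (C2). Any two of them bound a flat strip made of such lines. So $s_\lambda$ takes a single value on all of them, and we let $\sigma(\lambda)$ be this value. At least $2h+1$ labels are blocked, by (L2). Each free label has a hyperplane within distance $w$ of a fixed point of $\pi(\ell_0)$, so at most $h$ labels are free. Thus $\sigma$ is a pattern.

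\emph{Step 4: the path.}
By Step 2, $r\mapsto\nu(\ell_r)$ traces an edge path in $\G$. It is bi-infinite, since it covers at least one edge between consecutive breaks, and infinitely many on an unbounded interval without breaks. Suppose that $\nu(\ell_r)$ is a vertex, with label $\lambda$.

If $\ell_r$ avoids $Z$, then $\pi(\ell_r)$ avoids $H_\lambda$, so $\lambda$ is not blocked by (C2). The height is strictly monotone near $r$. So the path uses half-edges $\mathrm{in}_a$ and $\mathrm{out}_{a+s}$, where $s$ is the value of $s_\lambda$ on $\pi(\ell_r)$. This is admissible whether or not $\lambda$ is free.

If $\ell_r\subset Z$, then $\pi(\ell_r)$ lies in a hyperplane with label $\lambda$. By (L1) it crosses no hyperplane with this label, so $\lambda$ is free. A short segment of $F$ orthogonal to $\ell_r$ projects to a geodesic of $C$ through the apex. Its two halves make an angle at least $\pi$, and each enters an open half-plane because the height is not constant. These half-planes are therefore distinct, so the path does not backtrack.

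The path is thus $\sigma$-admissible, contrary to Lemma \ref{network}.
\end{proof}

\subsection*{The normal system}
It remains to find room for the cone angle $4\pi$ while adding only one positive direction. We do so by folding in timelike directions, a device used for Gromov--Thurston manifolds by Monclair, Schlenker and Tholozan \cite{mst}. Form the orthogonal sum
$$
V'=V\oplus\R f\oplus\R^{0,L},\qquad\ip ff=1,
$$
which has positive index $n+1$. Extend $\rho$ by the identity on the new summands. Let $\theta$ be the side length of the regular right-angled octagon of $\HH^2$.

\begin{lemma}\label{octagon}
Let $u\in V$ with $\ip uu=1$, let $\lambda\in L$, and let $u_0,u_1,u_2,\dots$ be the periodic sequence $u,f,-u,-f,\dots$. Put $G_k=\beta_\theta(u_0,\lambda)\cdots\beta_\theta(u_{k-1},\lambda)$. Then $G_8=1$, and the eight vectors $n_k=-G_ku_{k+1}$, $0\leq k\leq7$, have pairwise non-positive products.
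\end{lemma}

\begin{proof}
Work in the hyperbolic plane of the span of $u,f,\tau_\lambda$. Let $R$ be the quarter turn about $\tau_\lambda$ with $Ru=f$, and put $T=\beta_\theta(u,\lambda)R$. Then $u_k=R^ku$ and $G_k=T^kR^{-k}$. Place the regular right-angled octagon with a vertex at $\tau_\lambda$ and with sides leaving this vertex in the directions $u$ and $f$. The isometry $T$ preserves orientation and takes the first of these sides to the next one along the boundary. So it is the rotation of order $8$ of the octagon, and $G_8=1$. The vectors $n_k=T^k(-f)$ are the outward unit normals of the sides. The product $\ip{n_0}{n_k}$ is an increasing affine function of $\cos(k\pi/4)$ which vanishes for $k=1$. Hence it is non-positive for $1\leq k\leq7$.
\end{proof}

\begin{lemma}\label{system}
The manifold $M$ has a normal system with values in $V'$.
\end{lemma}

\begin{proof}
Let $Q,Q'$ be top-dimensional cubes of $X$ with a common facet. Define $b(Q,Q')\in\OO(V')$ as follows.
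\begin{itemize}
\item If $\nu$ sends the facet to a vertex $v$, put $b(Q,Q')=\beta_\theta(\pm f,\lambda(v))$, with the sign $+$ when $Q'$ is higher than $Q$.
\item If $\pi$ sends the facet into a hyperplane with label $\lambda$, put $b(Q,Q')=\beta_\theta(e_\hh,\lambda)$, where $\hh$ is the side containing $\pi(Q')$.
\item Otherwise put $b(Q,Q')=1$.
\end{itemize}
Then $b(Q',Q)=b(Q,Q')^{-1}$. Consider the product of these elements around a cube of codimension $2$. If this cube is not contained in $Z$, the non-trivial factors are either absent, or a boost and its inverse, or the four terms of the commutator of two boosts with orthogonal vectors and distinct labels. So the product is $1$. If the cube lies in $Z$, the product is $G_8=1$ in the notation of Lemma \ref{octagon}. Since $X$ is a simply connected PL manifold, there are elements $g_Q\in\OO(V')$ with
$$
g_{Q'}=g_Q\,b(Q,Q'),\qquad g_{Q_*}=1\mbox{ for a base cube }Q_*.
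$$
As in \eqref{equivariance}, the formula $\rho'(\gamma)=g_{\gamma Q_*}\,\rho(\pi_*\gamma)$ defines a representation of $\pi_1(M)$, and $g_{\gamma Q}=\rho'(\gamma)\,g_Q\,\rho(\pi_*\gamma)^{-1}$.

Let $\omega$ be an oriented edge of $X$. If it is vertical, put $\varepsilon(\omega)=\pm f$ according as it goes up or down. Otherwise $\pi(\omega)$ lies in a cube of $Y$ and points in the direction of an oriented edge $xy$ of that cube, and we put $\varepsilon(\omega)=e_{xy}$. Define
$$
e'_\omega=g_Q\,\varepsilon(\omega),
$$
where $Q$ is any top-dimensional cube containing $\omega$. This does not depend on $Q$. Indeed, two choices are joined by a chain of cubes whose successive common facets contain $\omega$. When such a facet carries a boost, $\varepsilon(\omega)$ is orthogonal to the plane of the boost, and so is fixed by it.

The assignment $e'$ is $\rho'$-equivariant. Conditions (1) and (2) of Definition \ref{normal}, and the orthogonality of edges spanning a square, can each be read in a single cube $Q$, where they are clear. Now let $\omega,\omega'$ be distinct edges which leave the same vertex and do not span a square. They lie in the same factor of the join decomposition of the link described in and after \eqref{link}. There are three cases.

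(i) \emph{The factor is $\Lk(K)$.} Choose a vertex $x$ of $K$ and a slab adjacent to our vertex of $X$. Consider the top-dimensional cubes of this slab which contain that vertex and whose projection contains $x$. They correspond to the top-dimensional simplices of $\Lk(K)$, and they are connected through facets with $b=1$. So they all have the same $g_Q$. Each of $\omega,\omega'$ lies in one of them, whence $\ip{e'_\omega}{e'_{\omega'}}=\ip{\varepsilon(\omega)}{\varepsilon(\omega')}$. This is the product of the vectors of two distinct edges of $Y$ leaving $x$, so it is non-positive.

(ii) \emph{The factor is one of the $S_j$.} Then $\omega\subset Q$ and $\omega'\subset Q'$ for adjacent cubes $Q,Q'$. We have $b(Q,Q')=\beta_\theta(u,\lambda)$ for some $\lambda$, with $u=\varepsilon(\omega')=-\varepsilon(\omega)$. The product equals $-\cosh\theta$.

(iii) \emph{The factor is the $8$-cycle.} Choose a cube of codimension $2$ in $Z$ containing the vertex. Number the cubes around it $Q_0,\dots,Q_7$, with $Q_0$ and $Q_1$ in the same incoming slab. Then $b(Q_k,Q_{k+1})=\beta_\theta(u_k,\lambda)$ as in Lemma \ref{octagon}. The edge $\omega_k$ of this factor which is shared by $Q_k$ and $Q_{k+1}$ has $\varepsilon(\omega_k)=-u_{k+1}$. Thus $e'_{\omega_k}=g_{Q_0}n_k$, and Lemma \ref{octagon} applies.

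This proves condition (3).
\end{proof}

Lemmas \ref{hyperbolic} and \ref{system} complete the induction, and with it the proof of Lemma \ref{main}.

\end{document}
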